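\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.1in,top=0.85in,bottom=0.86in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\f}{\mathbf f}
\newcommand{\cP}{\mathcal P}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ep}{\varepsilon}
\newcommand{\dm}{\diamondsuit}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\title[Multiplication from the negative part]{Multiplication in modified quantum groups from the negative part}
\author{Claude}
\date{Autonomous unpublished manuscript}
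\begin{document}

\begin{abstract}
We show that every structure constant of the multiplication in a modified quantum group, with respect to Lusztig's canonical basis, is a structure constant of the multiplication in the negative part of a larger quantum group. This answers a question of Fang and He, and it holds for every symmetrizable Cartan datum. One new vertex suffices, and in general it cannot be omitted. With two new vertices the comparison is explicit and term for term. In symmetric type we deduce that the structure constants are unimodal as well as positive: each of them is a sum of quantum integers of the same parity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\U$ be the quantum group of a Cartan datum $(I,\cdot)$. Its negative part is a copy of Lusztig's algebra $\f$, which has a canonical basis $\B$. The modified form $\dot\U$ has a canonical basis $\dot\B$, whose elements $b_1\dm_\zeta b_2$ are labelled by a weight $\zeta$ and two elements of $\B$, one for the positive part and one for the negative part \cite{L,K94}. We write
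\[
 bb'=\sum_{b''\in\B}m_{b,b'}^{b''}\,b'',\qquad
 \dot b\dot b'=\sum_{\dot b''\in\dot\B}\dot m_{\dot b,\dot b'}^{\dot b''}\,\dot b''.
\]

In symmetric type, the polynomials $m_{b,b'}^{b''}$ are graded multiplicities in the direct image of a simple perverse sheaf under a projective map. They therefore lie in $\mathbb N[v,v^{-1}]$. Lusztig conjectured the same positivity for the multiplication and the comultiplication in $\dot\U$ \cite[Conjecture~25.4.2]{L}.

Fang and He proved the statement on comultiplication in \cite{FH1}. In \cite{FH2} they derived from it the statement on multiplication, by identifying $\dot m_{\dot b,\dot b'}^{\dot b''}$ with a structure constant of the \emph{comultiplication} in a larger \emph{modified} quantum group. They asked whether it is also a structure constant of the \emph{multiplication} in the \emph{negative part} of a larger quantum group \cite[\S4.3]{FH2}. We prove that it is, with no assumption on the Cartan datum or the root datum.

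\begin{theorem}[{\textbf{=Theorem \ref{thm:two}, Theorem \ref{thm:one}}}]\label{thm:intro}
Let $\dot\U$ be the modified quantum group of any root datum of any Cartan datum $(I,\cdot)$.
\begin{enumerate}
\item[(a)] Let $\hat I$ be obtained from $I$ by adding two vertices, each joined to every vertex of $I$ as in \S\ref{sec:data}. Let $\dot b,\dot b'\in\dot\B$ with $\dot b\dot b'\neq0$. Then there are explicit canonical basis elements $L(\dot b)$, $R(\dot b')$ and $M(\dot b'')$ of $\hat\f$, the $M(\dot b'')$ pairwise distinct, such that
\[
 L(\dot b)\,R(\dot b')=\sum_{\dot b''}\dot m_{\dot b,\dot b'}^{\dot b''}\,M(\dot b'')+\sum_{C}m_C\,C .
\]
Here $\dot b''$ runs over the terms of $\dot b\dot b'$, and $C$ runs over the remaining canonical basis elements of $\hat\f$.
\item[(b)] Let $\check I$ be obtained from $I$ by adding a single vertex as in \S\ref{sec:data}. Then every structure constant of the multiplication in $\dot\U$ is a structure constant of the multiplication in $\check\f$.
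\end{enumerate}
\end{theorem}

The Cartan data $\hat I$ and $\check I$ depend only on $I$. If $I$ is symmetric, then so are they: the new vertices are attached by single edges in (a) and by double edges in (b). The number of new vertices in (b) is optimal, since already in type $A_1$ there are structure constants of $\dot\U$ which do not occur in $\f$ (\S\ref{sec:needed}).

The idea is as follows. A structure constant $\dot m_{\dot b,\dot b'}^{\dot b''}$ does not change when a Kashiwara operator $\tf_i$ is applied to both $\dot b$ and $\dot b''$, provided that $\ep_i(\dot b)=\ep_i(\dot b'')$. The same holds for the right-hand operator $\tf_i^*$ and the pair $\dot b',\dot b''$. Repeated use of these operators removes the positive part of a canonical basis element, but in general the condition on $\ep_i$ fails along the way. We first multiply the product by a divided power at a new vertex on the left, and by another one on the right. The elements then become highest weight elements for the original vertices, on the left and on the right. From that point on the condition holds at every step. The left-hand operators remove the positive parts of $\dot b$ and $\dot b''$, and the right-hand operators remove that of $\dot b'$.

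Theorem \ref{thm:intro} gives a direct proof of the positivity of multiplication, in which the comultiplication plays no role. It also makes the relative hard Lefschetz theorem available, and this gives more than positivity.

\begin{theorem}[Unimodality]\label{thm:intro-uni}
Assume that the Cartan datum is symmetric. Then, for any root datum, each structure constant of the multiplication in $\dot\U$ has the form
\[
 \dot m_{\dot b,\dot b'}^{\dot b''}=a_0[n]+a_1[n-2]+a_2[n-4]+\cdots\qquad(a_k\in\mathbb N),
\]
where the sum runs over the quantum integers $[n-2k]$ with $n-2k>0$.
\end{theorem}

A comparison with the multiplication in a half of a larger quantum group was known in two cases. Fu and Shoji \cite{FS} found one for $\dot\U(\widehat{\mathfrak{sl}}_n)$, using affine $q$-Schur algebras. Fang and He \cite[Theorem~4.3]{FH1} found one in symmetric type when one factor is spherical parabolic. This covers the simply laced finite types, where positivity is due to Webster \cite{W}. Theorem \ref{thm:intro} removes the restrictions on the factors and on the type. To our knowledge, Theorem \ref{thm:intro-uni} is new outside these two cases.

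Adding vertices in order to replace a positive part by a negative one is the thickening method of \cite{FH1}. The map $R$ is a crystal version of the thickening realization given there, and the new point is to thicken on both sides at once. The removal of one half of a label by maximal Kashiwara operators goes back to Kashiwara's work on extremal vectors \cite{K94}, \cite[\S3.2]{K02}. Deducing unimodality from the relative hard Lefschetz theorem is a standard argument; see \cite{EW} for the Kazhdan--Lusztig basis.

\section{Preliminaries}

\subsection{Quantum groups}
We use the conventions of \cite{L}. Let $(I,\cdot)$ be a Cartan datum with $I$ finite and nonempty, and put $d_i=i\cdot i/2$. It is called symmetric if all $d_i$ are equal to $1$. We work with the simply connected root datum, so that $Y=\mathbb Z[I]$ and $X=\mathrm{Hom}(Y,\mathbb Z)$. The image of $\nu\in\mathbb Z[I]$ in $X$ is again denoted by $\nu$; thus $\pr ij=2\,i\cdot j/i\cdot i$. For $\nu=\sum\nu_ii$ we put $\tr\nu=\sum\nu_i$.

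For any other root datum, the canonical basis is obtained by transport from the simply connected one, and the structure constants for matching weights are the same; see \cite[\S25.2]{L} and \cite[\S6.6]{FH1}. So our choice of root datum loses no generality.

The algebra $\f$ has generators $\theta_i$, and $|x|\in\mathbb N[I]$ is the degree of a homogeneous $x\in\f$. The isomorphisms $x\mapsto x^\pm$ from $\f$ to $\U^\pm$ send $\theta_i$ to $E_i$ and $F_i$. Let $\sigma$ be the anti-automorphism of $\f$ fixing each $\theta_i$. We also write $\sigma$ for the anti-automorphism of $\dot\U$ which fixes $E_i,F_i$ and sends $1_\zeta$ to $1_{-\zeta}$. Let $\omega$ be the automorphism of $\dot\U$ which exchanges $E_i$ with $F_i$ and sends $1_\zeta$ to $1_{-\zeta}$.

\subsection{Canonical bases}
For dominant weights $\lambda_1,\lambda_2$, let $V={}^\omega\Lambda_{\lambda_1}\otimes\Lambda_{\lambda_2}$ be the tensor product of a simple lowest weight module and a simple highest weight module. It is generated by the tensor product $c=\xi\otimes\eta$ of the lowest and highest weight vectors. The annihilator of $c$ in $\dot\U1_{\lambda_2-\lambda_1}$ is the left ideal generated by the $E_i^{\pr i{\lambda_1}+1}$ and the $F_i^{\pr i{\lambda_2}+1}$ \cite[Proposition~23.3.6]{L}.

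Let $\Psi$ be the involution of $V$ given by $\Psi(uc)=\bar uc$. The canonical basis of $V$ consists of the $\Psi$-invariant vectors which are congruent to a nonzero tensor $b_1^+\xi\otimes b_2^-\eta$, with $b_1,b_2\in\B$, modulo the $v^{-1}\mathbb Z[v^{-1}]$-span of these tensors \cite[Theorem~24.3.3]{L}. If $\zeta=\lambda_2-\lambda_1$, then $(b_1\dm_\zeta b_2)c$ is the basis vector attached to $b_1^+\xi\otimes b_2^-\eta$, or zero if this tensor vanishes \cite[Theorem~25.2.1]{L}.

Let $z=b_1\dm_\zeta b_2$. We call $b_1$ its \emph{positive part}, $b_2$ its \emph{negative part}, $|z|=|b_1|-|b_2|$ its degree, $\zeta$ its \emph{right weight}, and $\gamma=\zeta+|z|$ its \emph{left weight}. By \cite[\S25.2]{L},
\begin{equation}\label{eq:triangular}
 z\in b_1^+b_2^-1_\zeta+\mathrm{span}\{x^+y^-1_\zeta;\ |x|-|y|=|z|,\ \tr|x|<\tr|b_1|\}.
\end{equation}
In particular $1\dm_\zeta b=b^-1_\zeta$. The maps $\sigma$ and $\omega$ preserve $\dot\B$ up to sign \cite[\S26.3]{L}. Comparing leading terms in \eqref{eq:triangular} gives
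\begin{equation}\label{eq:symmetries}
 \sigma(z)=\sigma(b_1)\dm_{-\gamma}\sigma(b_2),\qquad \omega(z)=b_2\dm_{-\zeta}b_1;
\end{equation}
see also \cite[Theorem~4.3.2]{K94} and \cite{FH1}.

A triple $(z,z',z'')$ in $\dot\B$ is called \emph{compatible} if the right weight of $z$ is the left weight of $z'$, the elements $z'$ and $z''$ have the same right weight, and $|z''|=|z|+|z'|$. Then $z$ and $z''$ have the same left weight. The \emph{structure constant of the triple} is $\dot m_{z,z'}^{z''}$. It vanishes if the triple is not compatible.

\subsection{Kashiwara operators}
For $b\in\B$, let $\ep_i(b)$ be the largest $n$ with $b\in\theta_i^n\f$. The space $\theta_i^n\f$ is spanned by the $b$ with $\ep_i(b)\geqslant n$. The Kashiwara operators $\te_i,\tf_i$ on $\B$ satisfy
\begin{equation}\label{eq:half}
 \theta_i^{(n)}b\equiv\tf_i^nb\mod\theta_i^{n+1}\f\qquad\text{if }\ep_i(b)=0;
\end{equation}
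see \cite[\S\S14.3--14.4]{L}.

Kashiwara \cite{K94} defined a crystal structure on $\dot\B$ and identified it with $\bigsqcup_\zeta B(\infty)\otimes T_\zeta\otimes B(-\infty)$. For $z=b_1\dm_\zeta b_2$ of left weight $\gamma$, the tensor product rule reads
\begin{equation}\label{eq:eps}
 \ep_i(z)=\max\{\ep_i(b_2),\ \ep_i(b_1)-\pr i\gamma\},\qquad \varphi_i(z)=\ep_i(z)+\pr i\gamma,
\end{equation}
\begin{equation}\label{eq:f}
 \tf_iz=\begin{cases}b_1\dm_\zeta\tf_ib_2&\text{if }\ep_i(b_2)+\pr i\gamma>\ep_i(b_1),\\
 \te_ib_1\dm_\zeta b_2&\text{otherwise.}\end{cases}
\end{equation}
We have $\tf_iz\neq0$ if and only if $\varphi_i(z)>0$, and we put $\tf_i^{\max}z=\tf_i^{\varphi_i(z)}z$. For $n\in\mathbb N$, the two formulas show that
\begin{equation}\label{eq:large}
 \pr i\gamma\geqslant n+\ep_i(b_1)\quad\Longrightarrow\quad
 \ep_i(z)=\ep_i(b_2)\ \text{ and }\ \tf_i^nz=b_1\dm_\zeta\tf_i^nb_2 .
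\end{equation}

On both $\B$ and $\dot\B$, a star denotes transport by $\sigma$; thus $\ep_i^*=\ep_i\circ\sigma$ and $\tf_i^*=\sigma\tf_i\sigma$. The operator $\tf_i^*$ keeps the left weight and adds $i$ to the right weight. By \eqref{eq:symmetries},
\begin{equation}\label{eq:epsstar}
 \ep_i^*(z)=\max\{\ep_i^*(b_2),\ \ep_i^*(b_1)+\pr i\zeta\}.
\end{equation}
Since $\dot m_{\sigma(z'),\sigma(z)}^{\sigma(z'')}=\dot m_{z,z'}^{z''}$, each statement below has a \emph{starred version}, in which left and right are exchanged.

We use the following results of Kashiwara \cite{K93,K94}; they are recalled in \cite[\S2]{K02}.
\begin{enumerate}
\item[(K1)] The map $z\mapsto zc$ identifies the crystal of $V$ with a union of connected components of $\dot\B$. The subspace $F_i^nV$ is spanned by the $zc$ with $\ep_i(z)\geqslant n$, and $E_i^nV$ is spanned by the $zc$ with $\varphi_i(z)\geqslant n$.
\item[(K2)] The element $F_iz-[\ep_i(z)+1]_i\,\tf_iz$ is a linear combination of elements $x\in\dot\B$ with $\ep_i(x)>\ep_i(z)+1$. The same holds with $E_i,\te_i,\varphi_i$ in place of $F_i,\tf_i,\ep_i$.
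\item[(K3)] For all $i,j\in I$, the operators $\tf_i$ and $\tf_j^*$ on $\dot\B$ commute. Moreover, $\tf_i$ preserves $\ep_j^*$ and $\tf_j^*$ preserves $\ep_i$.
\end{enumerate}
Usually (K2) is stated in the modules $V$. It passes to $\dot\U$ because any finite subset of $\dot\B\cap\dot\U1_\zeta$ acts nontrivially on $c$ when $\lambda_1,\lambda_2$ are large.

We shall also need the inequality
\begin{equation}\label{eq:monotone}
 \ep_j(\tf_ib)\leqslant\ep_j(b)\qquad(b\in\B,\ j\neq i).
\end{equation}
To see it, let $z=1\dm_\zeta b$ with $\zeta$ sufficiently dominant, and choose $V$ with $zc\neq0$. If $(\tf_iz)c\in F_j^nV$, then $E_i(\tf_iz)c\in F_j^nV$, because $E_i$ commutes with $F_j$. By (K2), the basis vector $zc$ occurs in this vector. So $\ep_j(z)\geqslant n$ by (K1), and \eqref{eq:monotone} follows from \eqref{eq:large}.

\section{Multiplication from the negative part}

\subsection{Thickening data}\label{sec:data}
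Define two Cartan data containing $(I,\cdot)$ by
\begin{align*}
 \hat I&=I\sqcup\{l,r\},& l\cdot l&=r\cdot r=2,\quad l\cdot r=0,& i\cdot l&=i\cdot r=-d_i\quad(i\in I);\\
 \check I&=I\sqcup\{\infty\},& \infty\cdot\infty&=2,& i\cdot\infty&=-2d_i\quad(i\in I).
\end{align*}
Thus $\pr il=\pr ir=-1$ and $\pr i\infty=-2$ for $i\in I$.

Until \S\ref{sec:two}, we let $(\tilde I,\cdot)$ be any Cartan datum containing $(I,\cdot)$. The objects attached to it carry a tilde, and the elements of $\tilde I\setminus I$ are called \emph{new vertices}. We have $\f\subset\tilde\f$ and $\B\subset\tilde\B$. A \emph{lift} of $\zeta\in X$ is a weight $\tilde\zeta\in\tilde X$ with the same values on $I$.

\begin{lemma}\label{lem:new}
Let $j\in\tilde I$ and $n\in\mathbb N$.
\begin{enumerate}
\item[(a)] If $b\in\tilde\B$ and $|b|_j=0$, then $\tf_j^nb=\theta_j^{(n)}b$ and $\tf_j^{*n}b=b\theta_j^{(n)}$.
\item[(b)] Suppose that $j$ is new and $\pr ij<0$ for all $i\in I$. If $b\in\B$ and $n\geqslant\tr|b|$, then $\ep_i(\theta_j^{(n)}b)=\ep_i^*(b\theta_j^{(n)})=0$ for all $i\in I$.
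\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:half}, since $\theta_j^{n+1}\tilde\f$ vanishes in the degree in question.

For (b), let $\eta$ be the highest weight vector of the simple $\tilde\U$-module whose highest weight is $n$ at $j$ and zero at the other vertices. The vector $F_j^{(n)}\eta$ is nonzero and is killed by $E_i$ for $i\in I$. Its weight is at least $n$ at every $i\in I$. Since $\tr|b|\leqslant n$, it is not killed by $b^-$. As $F_i\eta=0$ for $i\in I$, we get $b\theta_j^{(n)}\notin\tilde\f\theta_i$. The other equality follows by applying $\sigma$.
\end{proof}

\subsection{Lifts of canonical bases}
Let $\cP\subset\dot{\tilde\B}$ be the set of elements whose positive part lies in $\B$. It is stable under the Kashiwara operators $\tf_i$ and $\tf_i^*$ whenever these give a nonzero result. The next lemma is a variant of \cite[Lemma~2.2]{FH2}.

\begin{lemma}\label{lem:lift}
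Let $b_1\in\B$, $b_2\in\tilde\B$ and $\zeta\in X$. There is an element $u\in\U^+\tilde\U^-$ such that $b_1\dm_{\tilde\zeta}b_2=u1_{\tilde\zeta}$ for every lift $\tilde\zeta$ of $\zeta$. If $b_2\in\B$, then $u\in\U^+\U^-$ and $u1_\zeta=b_1\dm_\zeta b_2$.
\end{lemma}

\begin{proof}
Let $h=\max(\tr|b_1|,\tr|b_2|)$. Fix $\lambda_1,\lambda_2\in X$ with $\lambda_2-\lambda_1=\zeta$ and all values at least $h$. Given $\tilde\zeta$, choose lifts $\tilde\lambda_1,\tilde\lambda_2$ with difference $\tilde\zeta$ and all values at least $h$. Let $c=\xi\otimes\eta$ generate the corresponding $\tilde\U$-module.

Let $S$ be the set of $(x,y)\in\B\times\tilde\B$ with $|x|-|y|=|b_1|-|b_2|$ and $\tr|x|\leqslant\tr|b_1|$. The tensors $x^+\xi\otimes y^-\eta$ with $(x,y)\in S$ are linearly independent. For $(x,y)\in S$ we have
\[
 x^+y^-c=x^+(\xi\otimes y^-\eta)
 =x^+\xi\otimes y^-\eta+\sum_{(x',y')\in S,\ \tr|x'|<\tr|x|}\pi_{x,y}^{x',y'}\,x'^+\xi\otimes y'^-\eta .
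\]
Only the $E_i$ and $K_i$ with $i\in I$ act on $\xi\otimes y^-\eta$ in this computation. So the coefficients $\pi_{x,y}^{x',y'}\in\mathbb Z[v,v^{-1}]$ depend on $\lambda_1,\lambda_2$ but not on their lifts.

The elements $x^+y^-$ are bar-invariant. By \cite[Lemma~24.2.1]{L}, their span over $S$ contains a unique bar-invariant element $u$ such that $uc$ is congruent to $b_1^+\xi\otimes b_2^-\eta$ modulo the $v^{-1}\mathbb Z[v^{-1}]$-span of the above tensors. This element does not depend on the lifts, and $uc=(b_1\dm_{\tilde\zeta}b_2)c$.

By \eqref{eq:triangular}, both $u1_{\tilde\zeta}$ and $b_1\dm_{\tilde\zeta}b_2$ lie in the span of the $x^+y^-1_{\tilde\zeta}$ with $x,y\in\tilde\B$ and $\tr|x|,\tr|y|\leqslant h$. Evaluation at $c$ is injective on this span, so the two elements are equal. If $b_2\in\B$, then $S\subset\B\times\B$, and the same condition on $u$ characterizes $b_1\dm_\zeta b_2$.
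\end{proof}

\begin{corollary}\label{cor:lift}
\begin{enumerate}
\item[(a)] A compatible triple in $\dot\B$ has the same structure constant as any compatible triple in $\cP$ obtained from it by lifting the weights.
\item[(b)] The structure constant of a compatible triple in $\cP$ does not change if we add to all its weights an element of $\tilde X$ which vanishes on $I$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:lift} and \eqref{eq:triangular}, the elements of $\cP$ of right weight $\tilde\zeta$ form a basis of $\U^+\tilde\U^-1_{\tilde\zeta}$. The transition matrix to the basis $\{x^+y^-1_{\tilde\zeta}\}$ depends only on the values of $\tilde\zeta$ on $I$. The same is true for the multiplication table of the latter basis, since it involves only the commutators $[E_i,F_i]$ with $i\in I$. This gives (b), and the last assertion of Lemma \ref{lem:lift} gives (a).
\end{proof}

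The operation in (b) will be called a \emph{change of lifts}. It does not affect $\ep_i$ or $\ep_i^*$ for $i\in I$.

\subsection{Kashiwara operators and structure constants}
The first two results of this subsection hold for any Cartan datum, and in particular for $\tilde I$.

\begin{lemma}\label{lem:ideal}
If $\dot m_{z,z'}^{z''}\neq0$, then $\ep_i(z)\leqslant\ep_i(z'')$ and $\ep_i^*(z')\leqslant\ep_i^*(z'')$ for all $i$.
\end{lemma}

\begin{proof}
Choose a tensor product $V'$, with generator $c'$, such that $z''c'\neq0$. Since $V'$ is integrable, the vector $z'c'$ is killed by high powers of all $E_j$ and $F_j$. So if $\lambda_1,\lambda_2$ are large and $\lambda_2-\lambda_1$ is the right weight of $z$, there is a homomorphism $V\to V'$ sending $c$ to $z'c'$. Put $n=\ep_i(z)$. By (K1) we have $zc\in F_i^nV$, and hence $zz'c'\in F_i^nV'$. The basis vector $z''c'$ occurs in $zz'c'$, so $\ep_i(z'')\geqslant n$ by (K1). The second inequality is the starred version of the first.
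\end{proof}

\begin{proposition}\label{prop:move}
Let $(z,z',z'')$ be a compatible triple with $\ep_i(z)=\ep_i(z'')$ and $\tf_iz''\neq0$. Then $(\tf_iz,z',\tf_iz'')$ is a compatible triple, and
\[
 \dot m_{\tf_iz,\,z'}^{\tf_iz''}=\dot m_{z,z'}^{z''}.
\]
\end{proposition}

\begin{proof}
We have $\varphi_i(z)=\varphi_i(z'')>0$, so $\tf_iz\neq0$. Put $n=\ep_i(z)$. We compute in two ways the coefficient of $\tf_iz''$ in $F_izz'$, noting that $\ep_i(\tf_iz'')=n+1$.

By (K2), $F_iz=[n+1]_i\,\tf_iz+y$, where all terms of $y$ have $\ep_i\geqslant n+2$. By Lemma \ref{lem:ideal}, the same is true for the terms of $yz'$. So the coefficient is $[n+1]_i\,\dot m_{\tf_iz,z'}^{\tf_iz''}$.

On the other hand, every term $x$ of $zz'$ has $\ep_i(x)\geqslant n$, again by Lemma \ref{lem:ideal}. For such $x$, (K2) shows that the coefficient of $\tf_iz''$ in $F_ix$ is $[n+1]_i\,\delta_{x,z''}$. So the coefficient is also $[n+1]_i\,\dot m_{z,z'}^{z''}$.
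\end{proof}

At a new vertex the weight can be chosen freely, and we obtain the following.

\begin{corollary}\label{cor:new}
Let $(z,z',z'')$ be a compatible triple in $\cP$, let $j$ be a new vertex, and let $n\in\mathbb N$.
\begin{enumerate}
\item[(a)] Suppose that $\ep_j$ vanishes on the negative parts of $z$ and $z''$. Then the structure constant does not change if we apply $\tf_j^n$ to these two negative parts and keep the right weights. This operation preserves $\ep_i^*(z'')$ for $i\in I$.
\item[(b)] Suppose that $\ep_j^*$ vanishes on the negative parts of $z'$ and $z''$. Then the structure constant does not change if we apply $\tf_j^{*n}$ to these two negative parts and keep the left weights. This operation preserves $\ep_i(z'')$ for $i\in I$.
\end{enumerate}
If the structure constant is nonzero, then in each case the hypothesis on $z''$ implies the hypothesis on the other element.
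\end{corollary}

\begin{proof}
For (a), change the lifts so that the left weight of $z$ and $z''$ is at least $n$ at $j$. The positive parts lie in $\B$, so $\ep_j$ vanishes on them. By \eqref{eq:large}, $\ep_j$ and $\tf_j^n$ are computed on the negative parts. Now apply Proposition \ref{prop:move} $n$ times, together with (K3), and undo the change of lifts. The last assertion follows from Lemma \ref{lem:ideal}. Part (b) is the starred version of (a).
\end{proof}

\subsection{Removing the positive parts}
We call $z\in\cP$ \emph{left primitive} if $\ep_i(z)=0$ for all $i\in I$, and \emph{right primitive} if $\ep_i^*(z)=0$ for all $i\in I$. No condition is imposed at the new vertices. Fix an enumeration $i_1,\ldots,i_s$ of $I$, and put
\[
 T=\tf_{i_s}^{\max}\cdots\tf_{i_1}^{\max},\qquad T^*=\sigma T\sigma .
\]

\begin{lemma}\label{lem:extremal}
Let $z\in\cP$ be left primitive, and let $x$ be obtained from $z$ by a sequence of operators $\tf_i^{\max}$ with $i\in I$. If $\gamma$ is the left weight of $x$, then $\ep_i(x)=\max\{0,-\pr i\gamma\}$ for all $i\in I$.
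\end{lemma}

\begin{proof}
Choose a tensor product $V$ for $\tilde\U$ with $zc\neq0$. For $x\in\dot{\tilde\B}$ with $xc\neq0$, let $\psi_x$ be the linear form on $V$ giving the coefficient of $xc$. Let $\U$ act on linear forms by $u\psi=\psi\circ\tau(u)$, where $\tau$ is the anti-automorphism exchanging $E_i$ with $F_i$ and fixing each $K_\mu$. By (K1),
\[
 E_i^n\psi_x=0\iff n>\ep_i(x),\qquad F_i^n\psi_x=0\iff n>\varphi_i(x).
\]
Let $n=\varphi_i(x)$ and $y\in\dot{\tilde\B}$. By iterating (K2), we see that $E_i^{(n)}y$ equals $\qbin{n+\varphi_i(y)}{n}_i\te_i^ny$ plus terms with $\varphi_i>n+\varphi_i(y)$. So the coefficient of $x$ in $E_i^{(n)}y$ is $1$ if $y=\tf_i^nx$, and zero otherwise. That is,
\begin{equation}\label{eq:psi}
 F_i^{(\varphi_i(x))}\psi_x=\psi_{\tf_i^{\max}x}.
\end{equation}

Let $\mu\in X$ be the restriction of the left weight of $z$. As $z$ is left primitive, $\mu$ is dominant, and $\psi_z$ is killed by $E_i$ and by $F_i^{\pr i\mu+1}$ for all $i\in I$. Hence $\U\psi_z\cong\Lambda_\mu$. Recall that an extremal vector of $\Lambda_\mu$, of weight $w\mu$, is killed by $E_i$ if $\pr i{w\mu}\geqslant0$ and by $F_i$ otherwise. In the first case, $F_i^{(\pr i{w\mu})}$ sends it to an extremal vector of weight $s_iw\mu$. By \eqref{eq:psi} and induction, $\psi_x$ is extremal for every $x$ as in the lemma. Thus $\ep_i(x)=0$ or $\varphi_i(x)=0$ for each $i\in I$, which is the assertion.
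\end{proof}

\begin{proposition}\label{prop:remove}
Let $(z,z',z'')$ be a compatible triple in $\cP$ whose positive parts have degrees of trace at most $h$. Suppose that $z$ and $z''$ are left primitive, and that $z'$ and $z''$ are right primitive. Then
\[
 T^hz,\qquad T^{*h}z',\qquad T^{*h}T^hz''
\]
have positive part $1$. If $L,R,M\in\tilde\B$ are their negative parts, then $\dot m_{z,z'}^{z''}=m_{L,R}^M$.
\end{proposition}

\begin{proof}
Let $x\in\cP$ have positive part $b_1$. By \eqref{eq:f}, the positive part of $\tf_i^{\max}x$ is $\te_i^kb_1$ for some $k$. Since $\varphi_i(\tf_i^{\max}x)=0$, \eqref{eq:eps} shows that $k=\ep_i(b_1)$. If $b_1\neq1$, then $\ep_i(b_1)>0$ for some $i\in I$, so $T$ strictly lowers $\tr|b_1|$. The same holds for $T^*$, and both operators leave a trivial positive part trivial. This proves the first assertion.

Now apply the factors of $T^h$ to $z$ and $z''$ simultaneously. Suppose that at some stage the two elements have the same left weight. By Lemma \ref{lem:extremal}, they have the same $\ep_i$ and the same $\varphi_i$ for every $i\in I$. So the next factor $\tf_i^{\max}$ is the same power of $\tf_i$ on both. It leads again to equal left weights, and it preserves the structure constant by Proposition \ref{prop:move}. Hence $(T^hz,z',T^hz'')$ is compatible and has structure constant $\dot m_{z,z'}^{z''}$.

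By (K3), $T^hz''$ is still right primitive. So the starred version of the same argument applies to $z'$ and $T^hz''$. We arrive at a compatible triple of the form $(L^-1_\kappa,R^-1_{\kappa'},M^-1_{\kappa'})$, and its structure constant is $m_{L,R}^M$.
\end{proof}

\subsection{Structure constants}\label{sec:two}
We now take $\tilde I=\hat I$. For $h\in\mathbb N$, let $\dot\B_h$ be the set of $b_1\dm_\zeta b_2\in\dot\B$, of left weight $\gamma$ say, such that
\[
 \tr|b_1|,\ \tr|b_2|,\ |\pr i\zeta|,\ |\pr i\gamma|\ \leqslant h\qquad(i\in I).
\]
Fix $N\geqslant2h$. For $\dot b=b_1\dm_\zeta b_2\in\dot\B_h$ and a lift $\hat\zeta$ of $\zeta$, we define $L(\dot b),R(\dot b),M(\dot b)\in\hat\B$ to be the negative parts of
\[
 T^h\bigl(b_1\dm_{\hat\zeta}\theta_l^{(N)}b_2\bigr),\qquad
 T^{*h}\bigl(b_1\dm_{\hat\zeta+Nr}b_2\theta_r^{(N)}\bigr),\qquad
 T^{*h}T^h\bigl(b_1\dm_{\hat\zeta+Nr}\theta_l^{(N)}b_2\theta_r^{(N)}\bigr)
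\]
respectively. The labels belong to $\hat\B$ by Lemma \ref{lem:new}(a). By \eqref{eq:f} and its starred version, the results do not depend on the lift.

\begin{theorem}\label{thm:two}
For every compatible triple $(\dot b,\dot b',\dot b'')$ in $\dot\B_h$, we have
\[
 \dot m_{\dot b,\dot b'}^{\dot b''}=m_{L(\dot b),\,R(\dot b')}^{M(\dot b'')}.
\]
The map $M$ is injective on the elements of $\dot\B_h$ with given right weight and degree.
\end{theorem}

\begin{proof}
Lift the triple by Corollary \ref{cor:lift}(a). Apply Corollary \ref{cor:new}(a) with $j=l$, and then Corollary \ref{cor:new}(b) with $j=r$, both with $n=N$. By Lemma \ref{lem:new}(a), we obtain a compatible triple $(z,z',z'')$ with the same structure constant and with negative parts
\[
 \theta_l^{(N)}b_2,\qquad b_2'\theta_r^{(N)},\qquad \theta_l^{(N)}b_2''\theta_r^{(N)} .
\]
Here $b_2,b_2',b_2''$ are the negative parts of $\dot b,\dot b',\dot b''$.

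After the first operation, the left weight of the first and third elements is at least $N-h\geqslant h$ at every $i\in I$. By \eqref{eq:eps} and Lemma \ref{lem:new}(b), these two elements are left primitive. The second operation preserves this property. The two operations can be performed in the other order with the same result, so $z'$ and $z''$ are right primitive for the same reason. The formula now follows from Proposition \ref{prop:remove}.

By Lemma \ref{lem:extremal}, the exponents of the Kashiwara operators used to define $M$ depend only on the weights. These operators are injective where they are nonzero, and this gives the last assertion.
\end{proof}

Let $\dot b=b_1\dm_\zeta b_2$ and $\dot b'=b_1'\dm_{\zeta'}b_2'$ with $\dot b\dot b'\neq0$. By \eqref{eq:triangular}, all terms of $\dot b\dot b'$ lie in $\dot\B_h$ as soon as $\dot b,\dot b'\in\dot\B_h$ and $h\geqslant\tr(|b_k|+|b_k'|)$ for $k=1,2$. So Theorem \ref{thm:two} implies Theorem \ref{thm:intro}(a).

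\section{Thickening by one vertex}

In this section we take $\tilde I=\check I$. The vertex $\infty$ must now play the roles of both $l$ and $r$. One large power of $\tf_\infty$ on the left would prevent us from using $\tf_\infty^*$ on the right. We therefore raise the left weight gradually, by alternating small powers of $\tf_\infty$ and of $\tf_p$ for a vertex $p\in I$.

\subsection{A sequence in the negative part}
We need a fact about Cartan data of rank two. Suppose that both off-diagonal entries of the Cartan matrix are at most $-2$, and let $k_1,k_2,\ldots$ be an alternating sequence of the two vertices. Let $x_1\geqslant x_2\geqslant\cdots$ be nonnegative integers, almost all zero. Then
\begin{equation}\label{eq:string}
 \ep_{k_1}\bigl(\tf_{k_2}^{x_2}\tf_{k_3}^{x_3}\cdots1\bigr)=0 .
\end{equation}
Indeed, by \cite[Proposition~2.2.3]{K93b} and \cite[Theorem~4.1]{NZ}, a sequence $(x_n)$ is the string parameter of an element of $B(\infty)$ if and only if $a_nx_n\geqslant a_{n-1}x_{n+1}$ for all $n\geqslant1$. Here $a_0=0$, $a_1=1$ and $a_{n+1}=c_na_n-a_{n-1}$, where $-c_n$ runs alternately through the two off-diagonal entries. Since $c_n\geqslant2$, the sequence $(a_n)$ is increasing. So the inequalities hold, and \eqref{eq:string} is part of the definition of a string parameter.

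\begin{lemma}\label{lem:sequence}
Let $p\in I$ and $b\in\B$, and suppose that $a=\tr|b|\geqslant1$. Put $j_k=\infty$ for odd $k$ and $j_k=p$ for even $k$. Define $\beta_k\in\check\B$ by $\beta_0=b$ and $\beta_k=\tf_{j_k}^a\beta_{k-1}$. Then the following hold for all $k\geqslant0$.
\begin{enumerate}
\item[(a)] We have $\ep_{j_{k+1}}(\beta_k)=0$.
\item[(b)] If $k$ is odd, then $\ep_i(\beta_k)=0$ for all $i\in I$.
\item[(c)] We have $\ep_\infty^*(\beta_k)=0$, and $\ep_i^*(\tf_\infty^{*n}\beta_k)=0$ for all $i\in I$ and $n\geqslant a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $b=\tf_p^eb_0$ with $e=\ep_p(b)\leqslant a$. Then $\ep_p(b_0)=\ep_\infty(b_0)=0$. Under $\tf_p$ and $\tf_\infty$, the element $b_0$ generates a copy of the crystal $B(\infty)$ of the Cartan datum $\{p,\infty\}$. This is seen by restricting the crystal of $\Lambda_\lambda$ to these two vertices, for large $\lambda$. Now apply \eqref{eq:string} to the sequence $(a,\ldots,a,e,0,\ldots)$, in which $a$ is repeated $k+1$ times.

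(b) For $i=p$ this is (a). For $i\neq p$, we have $\ep_i(\beta_1)=0$ by Lemma \ref{lem:new}, and \eqref{eq:monotone} gives $\ep_i(\beta_k)=0$ for all $k\geqslant1$.

(c) Define $\lambda\in\check X$ by $\pr\infty\lambda=-a$ and $\pr i\lambda=2a$ for $i\in I$. Put $y_k=1\dm_\lambda\beta_k$. Since $\pr\infty{|b|}\leqslant-2a$ and $\pr p{|b|}\leqslant2a$, the left weights of these elements satisfy
\begin{align*}
 \pr\infty{\lambda-|\beta_{2t}|}&=-a-\pr\infty{|b|}+2ta(d_p-1)\geqslant a,\\
 \pr p{\lambda-|\beta_{2t+1}|}&=4a-\pr p{|b|}\geqslant a .
\end{align*}
Hence $y_k=\tf_{j_k}^ay_{k-1}$ by \eqref{eq:large}. By (K3) and \eqref{eq:epsstar}, we have $\ep_\infty^*(y_k)=\ep_\infty^*(y_0)=0$, and so $\ep_\infty^*(\beta_k)=0$.

The starred version of \eqref{eq:large} gives
\[
 \tf_\infty^{*a}y_k=1\dm_{\lambda+a\infty}\tf_\infty^{*a}\beta_k .
\]
By (K3), this element is obtained from $\tf_\infty^{*a}y_0$ by unstarred operators, so $\ep_i^*$ takes the same value on it for all $k$. The weight $\lambda+a\infty$ vanishes on $I$. By \eqref{eq:epsstar} and Lemma \ref{lem:new}, we get
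\[
 \ep_i^*(\tf_\infty^{*a}\beta_k)=\ep_i^*(b\theta_\infty^{(a)})=0\qquad(i\in I).
\]
The case $n>a$ follows from the starred version of \eqref{eq:monotone}.
\end{proof}

\subsection{Structure constants}

\begin{theorem}\label{thm:one}
For any $z,z',z''\in\dot\B$, there are $L,R,M\in\check\B$ such that $\dot m_{z,z'}^{z''}=m_{L,R}^M$.
\end{theorem}

\begin{proof}
We may assume that $\dot m_{z,z'}^{z''}\neq0$. By Lemma \ref{lem:ideal} and Proposition \ref{prop:remove}, it suffices to find a triple in $\cP$ with the same structure constant whose third element is left and right primitive. We shall use repeatedly the following consequence of Lemma \ref{lem:ideal} and Proposition \ref{prop:move}:
\begin{enumerate}
\item[($*$)] If the structure constant of a triple is nonzero, and its third element $x$ satisfies $\ep_p(x)=0$ and $\tf_p^nx\neq0$, then we may apply $\tf_p^n$ to the first and third elements without changing the structure constant.
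\end{enumerate}
Write $z''=b_1\dm_\zeta b_2$, let $\gamma$ be its left weight, and put $h_k=\tr|b_k|$. If $z''=1_0$, then its lifts are left and right primitive, and we are done. Otherwise choose $p\in I$ such that $h_1$, $h_2$ and $\pr p\gamma$ are not all zero.

\smallskip\noindent
\emph{Step 1. Reduction to the case}
\begin{equation}\label{eq:start}
 h_2\geqslant1,\qquad \pr p\gamma+h_2\geqslant h_1 .
\end{equation}
Put $D=\pr p\gamma+h_2-h_1$. By \eqref{eq:symmetries}, the automorphism $\omega$ preserves structure constants, exchanges $h_1$ with $h_2$, and changes the sign of $D$. So we may assume that either $D>0$, or $D=0$ and $h_2\geqslant h_1$. In the second case $h_2\geqslant1$, by the choice of $p$.

Thus \eqref{eq:start} holds unless $D>0$ and $h_2=0$. In this remaining case $\pr p\gamma\geqslant1+h_1$. By \eqref{eq:large}, we have $\ep_p(z'')=0$ and $\tf_pz''=b_1\dm_\zeta\theta_p$. We apply ($*$) with $n=1$. This replaces $h_2$ by $1$ and $D$ by $D-1$, so \eqref{eq:start} holds for the new triple.

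\smallskip\noindent
\emph{Step 2. Making the third element left primitive.}
Lift the triple to $\cP$ by Corollary \ref{cor:lift}(a). Define $\beta_k$ as in Lemma \ref{lem:sequence}, with $b=b_2$ and $a=h_2$. We claim that for every $k$ there is a triple in $\cP$ with the same structure constant and with third element
\[
 z''_k=b_1\dm_{\check\zeta}\beta_k ,
\]
where $\check\zeta$ is a lift of $\zeta$. Suppose that this is true for some $k\geqslant0$.

If $k$ is even, then $\ep_\infty(\beta_k)=0$ by Lemma \ref{lem:sequence}(a). So Corollary \ref{cor:new}(a) gives the claim for $k+1$.

If $k$ is odd, then the left weight of $z_k''$ at $p$ is $\pr p\gamma+2a$. By \eqref{eq:start}, this is at least $a+h_1$. By \eqref{eq:large} and Lemma \ref{lem:sequence}(a), we have $\ep_p(z_k'')=0$ and $\tf_p^az_k''=z''_{k+1}$. So ($*$) gives the claim for $k+1$.

For odd $k$, the left weight of $z_k''$ at a vertex $i\in I\setminus\{p\}$ is at least $\pr i\gamma+(k+1)a$. Fix an odd $k$ for which all these numbers are at least $h_1$. Then $z_k''$ is left primitive by \eqref{eq:eps} and Lemma \ref{lem:sequence}(b).

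\smallskip\noindent
\emph{Step 3. Making the third element right primitive.}
By Lemma \ref{lem:sequence}(c), we have $\ep_\infty^*(\beta_k)=0$. So for any $n$, Corollary \ref{cor:new}(b) gives a triple with the same structure constant whose third element is
\[
 b_1\dm_{\check\zeta+n\infty}\tf_\infty^{*n}\beta_k ,
\]
and this element is still left primitive. Its right weight at $i\in I$ is $\pr i\zeta-2n$. Choose $n\geqslant a$ such that all these numbers are at most $-h_1$. Then the element is right primitive by \eqref{eq:epsstar} and Lemma \ref{lem:sequence}(c).
\end{proof}

\section{Positivity and unimodality}

\subsection{Structure constants in the negative part}
The next two lemmas should be familiar to experts. We include proofs for completeness.

\begin{lemma}\label{lem:parity}
For any Cartan datum, each $m_{b,b'}^{b''}$ lies in $\mathbb Z[v^2,v^{-2}]$ or in $v\mathbb Z[v^2,v^{-2}]$.
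\end{lemma}

\begin{proof}
Fix a total order on $I$. For a word $\mathbf i=(i_1,\ldots,i_n)$, let $\theta_{\mathbf i}$ be the corresponding monomial, and let $\chi(\mathbf i)$ be the sum of the numbers $i_s\cdot i_t$ over all $s<t$ with $i_s>i_t$. On the free algebra on the $\theta_i$, define a $\mathbb Q$-linear map $\kappa$ by
\[
 \kappa\bigl(g(v)\theta_{\mathbf i}\bigr)=(-1)^{\chi(\mathbf i)}g(-v)\theta_{\mathbf i}.
\]
For homogeneous $x,y$ we have $\kappa(xy)=\pm\kappa(x)\kappa(y)$, with a sign depending only on the degrees.

Lusztig's bilinear form is given by
\[
 (\theta_{\mathbf i},\theta_{\mathbf j})=\prod_s(1-v^{-2d_{i_s}})^{-1}\sum_\pi v^{e(\pi)}.
\]
Here $\pi$ runs over the permutations taking $\mathbf i$ to $\mathbf j$, and $e(\pi)$ is the sum of the numbers $i_s\cdot i_t$ over the inversions $(s,t)$ of $\pi$. Since each $i\cdot i$ is even, we have $e(\pi)\equiv\chi(\mathbf i)+\chi(\mathbf j)\pmod2$. So $(\kappa x,\kappa y)$ is obtained from $(x,y)$ by the substitution $v\mapsto-v$.

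It follows that $\kappa$ descends to $\f$, which is the quotient by the radical of the form. It commutes with the bar involution and sends $\theta_i^{(n)}$ to $\pm\theta_i^{(n)}$. By the characterization of $\pm\B$ in \cite[Theorem~14.2.3]{L}, it preserves $\pm\B$.

We show that $\kappa(b)=\pm b$ for $b\in\B$, by induction on $\tr|b|$. If $b\neq1$, choose $i$ with $n=\ep_i(b)>0$. By \eqref{eq:half}, $b$ is congruent to $\theta_i^{(n)}\te_i^nb$ modulo $\theta_i^{n+1}\f$. By induction, $\kappa(b)$ is congruent to $\pm b$ modulo this subspace. The subspace is spanned by a subset of $\B\setminus\{b\}$, so $\kappa(b)=\pm b$.

Applying $\kappa$ to the expansion of $bb'$ now gives $m_{b,b'}^{b''}(-v)=\pm m_{b,b'}^{b''}(v)$.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
Assume that the Cartan datum is symmetric, and write $m_{b,b'}^{b''}=\sum_nm_nv^n$. Then $m_{-n}=m_n\geqslant m_{n+2}\geqslant0$ for all $n\geqslant0$.
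\end{lemma}

\begin{proof}
We use Lusztig's geometric construction \cite[\S9.2, \S13.2, \S14.4]{L}. The elements of $\B$ correspond to simple perverse sheaves $P_b$ of geometric origin on spaces of quiver representations. The product $bb'$ corresponds to $\pi_!Q$, where $\pi$ is the map which forgets a subrepresentation and $Q$ is the simple perverse sheaf obtained from $P_b\boxtimes P_{b'}$ by smooth pullback and descent. The integer $m_n$ is the multiplicity of $P_{b''}$ in ${}^pH^{-n}(\pi_!Q)$.

The map $\pi$ is projective. By the relative hard Lefschetz theorem \cite[Th\'eor\`eme~5.4.10]{BBD}, the $n$-th power of a relatively ample class is an isomorphism from ${}^pH^{-n}(\pi_!Q)$ to ${}^pH^{n}(\pi_!Q)$. In particular, the class itself embeds ${}^pH^{-n-2}(\pi_!Q)$ in ${}^pH^{-n}(\pi_!Q)$ for $n\geqslant0$. Taking the multiplicities of $P_{b''}$ gives the assertion.
\end{proof}

\subsection{Multiplication and tensor product actions}

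\begin{proof}[Proof of Theorem \ref{thm:intro-uni}]
If $(I,\cdot)$ is symmetric, then so is $(\hat I,\cdot)$. By Theorem \ref{thm:two}, a nonzero structure constant of $\dot\U$ is a structure constant $\sum_nm_nv^n$ of $\hat\f$. By Lemma \ref{lem:lefschetz}, it is equal to
\[
 \sum_{k\geqslant1}(m_{k-1}-m_{k+1})[k],
\]
and the coefficients of this sum are nonnegative. By Lemma \ref{lem:parity}, the integers $k$ which occur have the same parity.
\end{proof}

Lemma \ref{lem:parity} and Theorem \ref{thm:two} do not require the Cartan datum to be symmetric. So in every type, each structure constant of the multiplication in $\dot\U$ is an even or an odd function of $v$.

Theorem \ref{thm:intro-uni} also strengthens the positivity of the action on tensor products in \cite[Corollary~3.6]{FH2}.

\begin{corollary}
Assume that the Cartan datum is symmetric. Let
\[
 \Lambda={}^\omega\Lambda_{\lambda_1}\otimes\cdots\otimes{}^\omega\Lambda_{\lambda_m}\otimes\Lambda_{\lambda_{m+1}}\otimes\cdots\otimes\Lambda_{\lambda_{m+n}},
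\]
where the $\lambda_k$ are dominant. Then each matrix coefficient of any $\dot b\in\dot\B$ in the canonical basis of $\Lambda$ is a sum of quantum integers $[k]$, with $k>0$, of the same parity.
\end{corollary}

\begin{proof}
The canonical basis of $V={}^\omega\Lambda_{\lambda_1}\otimes\Lambda_{\lambda_2}$ consists of the nonzero vectors $zc$ with $z\in\dot\B$, and these are pairwise distinct. So the matrix coefficients of $\dot b$ on $V$ are structure constants of $\dot\U$, and Theorem \ref{thm:intro-uni} applies. In general, $\Lambda$ is a based $\U$-submodule of such a two-fold tensor product for a larger symmetric Cartan datum, by the proof of \cite[Theorem~7.4(2)]{FH1}. On each weight space $\dot b$ acts through one of its lifts, which is a canonical basis element by Lemma \ref{lem:lift}. The result follows from the case of two factors.
\end{proof}

\section{Examples}

\subsection{An example in type $A_1$}
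Let $I=\{i\}$ with $i\cdot i=2$, and identify $X$ with $\mathbb Z$. Then $\hat I$ is the diagram $l\!-\!i\!-\!r$ of type $A_3$. We take the product considered in \cite[\S4.1]{FH2}, with $\dot b=E_i^{(2)}1_0$ and $\dot b'=F_i^{(2)}1_4$:
\begin{equation}\label{eq:example}
 \dot b\dot b'=\sum_{k=0}^2\qbin4{2-k}F_i^{(k)}E_i^{(k)}1_4 .
\end{equation}
The three terms are the canonical basis elements $\theta_i^{(k)}\dm_4\theta_i^{(k)}$. For $h=4$ and $N\geqslant8$, the construction of \S\ref{sec:two} gives
\[
 L(\dot b)=\theta_i^{(N+2)}\theta_l^{(N)},\qquad R(\dot b')=\theta_i^{(2)}\theta_r^{(N)}\theta_i^{(N-4)} .
\]
Expanding $\theta_i^{(N+2)}\theta_l^{(N)}\theta_i^{(2)}$ in the canonical basis of type $A_2$, we find
\[
 L(\dot b)R(\dot b')=\sum_{k=0}^2\qbin4{2-k}\,
 \theta_l^{(k)}\theta_i^{(N+4)}\theta_l^{(N-k)}\theta_r^{(N)}\theta_i^{(N-4)} .
\]
The $k$-th monomial on the right is congruent to $M(\theta_i^{(k)}\dm_4\theta_i^{(k)})$ modulo $\hat\f\theta_i^{N-3}$. So the commutation relation \eqref{eq:example} between $E_i$ and $F_i$ becomes, term for term, a relation between divided powers in the negative part.

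\subsection{An example where a new vertex is needed}\label{sec:needed}
In type $A_1$ we have
\[
 (E_iF_i1_{-2})^2=[2]^2E_i^{(2)}F_i^{(2)}1_{-2}+[4]E_iF_i1_{-2},
\]
and the three elements of $\dot\U$ appearing here belong to $\dot\B$. The nonzero structure constants of $\f$ are the binomial coefficients $\qbin{s+t}{s}$, which have degree $st$. The only one of degree two is $[3]$, and $[2]^2=[3]+[1]$. So $[2]^2$ is not a structure constant of $\f$, and the new vertex in Theorem \ref{thm:one} cannot be omitted.

\smallskip

Theorem \ref{thm:intro} shows that, as the symmetric Cartan datum varies, the modified quantum groups and the negative parts have exactly the same set of structure constants of multiplication. Theorem \ref{thm:intro-uni} gives a necessary condition for a Laurent polynomial to lie in this set. We do not know whether the condition is sufficient.

\end{document}
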